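\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[The first mixed Steklov-Dirichlet eigenvalue]{Sharp upper bounds for the first mixed Steklov-Dirichlet eigenvalue of domains with a spherical hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in Euclidean and real hyperbolic space, the concentric annulus is the only maximizer of the first mixed Steklov-Dirichlet eigenvalue among all Lipschitz domains with a given spherical hole and a given volume. The same holds in the sphere for domains without antipodal points. In the other noncompact two-point homogeneous spaces it follows from the isoperimetric inequality. For domains bounded by two balls we enlarge the known range of radii in compact spaces, show that the concentric position can fail to be optimal, and prove monotonicity in the distance between the centers.
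\end{abstract}

\maketitle

\section{Introduction}
Let $M^m$, $m\ge2$, be a Riemannian manifold, $\B_1\subset M$ a geodesic ball with center $C$ and radius $R_1$, and $\Omega$ a bounded Lipschitz domain containing the closure $\cl(\B_1)$. We consider the mixed Steklov-Dirichlet problem
\begin{equation}\label{problem}
\left\{\begin{array}{rcll}
\Delta u&=&0&\text{in }\Omega\setminus\cl(\B_1),\\
u&=&0&\text{on }\partial\B_1,\\
\partial_\eta u&=&\sigma u&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\eta$ is the outward unit normal. We ask which $\Omega$ of given volume makes the lowest eigenvalue $\sigma_1(\Omega\setminus\cl(\B_1))$ largest.

Extremal problems for \eqref{problem} go back to Hersch and Payne \cite{HP}, who worked in a conformal class of planar ring domains. When $\Omega$ is a ball in $\R^m$, the concentric position is optimal, by Verma and Santhanam \cite{VS} for $m\ge3$ and by Ftouhi \cite{F} and Seo \cite{S} for $m\ge2$. Seo proved this in every two-point homogeneous space, provided that the radius of $\Omega$ is less than half the injectivity radius $\inj(M)$. In $\R^m$, monotonicity in the distance between the centers was observed numerically by Hong, Lim and Seo \cite{HLS} and is contained in the main theorem of Gavitone and Piscitelli \cite{GP}.

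Less is known when $\Omega$ is not a ball. In $\R^m$, Paoli, Piscitelli and Sannipoli \cite{PPS} showed that the annulus is a local maximizer among nearly spherical sets. Gavitone, Paoli, Piscitelli and Sannipoli \cite{GPPS} showed that it is the maximizer among convex $\Omega$ contained in the ball of radius $c_mR_1$ about $C$, for an explicit constant $c_m$ (for instance, $c_2=e^{\sqrt2}$). See \cite{HanLL} for a recent account.

Our main theorem allows any outer domain, without convexity or a bound on its size.

\begin{theorem}\label{main}
Let $\Omega\supset\cl(\B_1)$ be a bounded Lipschitz domain in $M$, and let $\B_2$ be the ball centered at $C$ with the same volume as $\Omega$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $M=\R^m$ or $M=\R H^m$.
\item $M=\Sp^m$, and $\Omega$ contains no pair of antipodal points.
\item $M$ is any other noncompact two-point homogeneous space, and geodesic balls minimize perimeter in $M$ for every volume.
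\end{enumerate}
Then
\begin{equation}\label{mainineq}
\sigma_1(\Omega\setminus\cl(\B_1))\le\sigma_1(\B_2\setminus\cl(\B_1)),
\end{equation}
with equality if and only if $\Omega=\B_2$.
\end{theorem}

The hypothesis in (c) is the Gromov--Ros conjecture, of which Kalaj gives a proof in the recent preprint \cite[Theorem 1.1]{K}. With his theorem, \eqref{mainineq} holds for every domain in every noncompact two-point homogeneous space. This input cannot be avoided, because \eqref{mainineq} implies the isoperimetric inequality for $\Omega$ as $R_1\to0$ (Proposition \ref{necessary}). Nothing else below depends on \cite{K}. Condition (b) holds for every domain in an open hemisphere, wherever the hemisphere is centered. This is the class used by Ashbaugh and Benguria \cite{AB} for the Neumann problem.

The next two theorems concern the setting of \cite{S}. Let $\B_2'\supset\cl(\B_1)$ be a ball with center $C'$ and radius $R_2<\inj(M)$. Put $d=\operatorname{dist}(C,C')\in[0,R_2-R_1)$ and $\sigma(d)=\sigma_1(\B_2'\setminus\cl(\B_1))$. The compact spaces are normalized by $\inj(\Sp^m)=\pi$ and $\inj(M)=\pi/2$ otherwise. We write $\mathbb KP^n$ for $\mathbb CP^n$, $\mathbb HP^n$ $(n\ge2)$ or $\mathbb OP^2$, and $k=\dim_\R\mathbb K$, so that $m=kn$.

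\begin{theorem}\label{range}
\begin{enumerate}[label=(\alph*)]
\item We have $\sigma(d)<\sigma(0)$ for all $d>0$ if $R_2\le\pi/2$ in $\Sp^m$, if $R_2<\pi/2$ in $\R P^m$, or if $\tan^2R_2\le\frac{m-1}{k}$ in $\mathbb KP^n$.
\item If $R_2>\pi/2$ in $\Sp^m$, or $\tan^2R_2>\frac{m-1}{k-1}$ in $\mathbb KP^n$, then for all sufficiently small $R_1$ the function $\sigma(d)$ has a strict local minimum at $d=0$.
\end{enumerate}
\end{theorem}

So the range in (a) is optimal for $\Sp^m$ and $\R P^m$, and Theorem \ref{main}(b) does not extend to any volume greater than $|\Sp^m|/2$. In projective spaces the range of \cite{S} is $\tan^2R_2<1$.

\begin{theorem}\label{mono}
Let $M$ be a two-point homogeneous space. If $M$ is compact, assume $R_2\le\inj(M)/3$. Then $\sigma'(d)<0$ for $0<d<R_2-R_1$.
\end{theorem}

The results for compact spaces are not complete. We do not settle $\frac{m-1}k<\tan^2R_2\le\frac{m-1}{k-1}$ in Theorem \ref{range}, or monotonicity for $R_2>\inj(M)/3$. Nor do we treat general domains in projective spaces, or decide whether (b) in Theorem \ref{main} can be weakened to $|\Omega|\le|\Sp^m|/2$.

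Section \ref{background} collects the facts we need about \eqref{problem} and about two-point homogeneous spaces. Section \ref{proofs} contains the proofs. As in \cite{VS,F,S,GPPS}, our test function comes from the eigenfunction of the concentric annulus, but we do not estimate the numerator and the denominator of the Rayleigh quotient separately. In section \ref{noncompact} we continue the eigenfunction linearly and apply the isoperimetric inequality to the union of $\Omega$ with each ball centered at $C$. The two terms then combine into one integral, whose sign is found by Weinberger's mass transplantation \cite{W}. Section \ref{sphere} adapts this to the sphere, and section \ref{projective} treats $\mathbb KP^n$. In section \ref{moving} we prove Theorems \ref{mono} and \ref{range}(b). Shape derivatives were used for this problem in \cite{HLS,GP}; we take the trace of the second variation over a family of vector fields, a device familiar from Lawson and Simons \cite{LS}.

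\section{Background}\label{background}
We write $r_X$ for the distance from $X$, and $B_r(X)$, $S_r(X)$ for the open ball and the sphere of radius $r$ about $X$. The center is omitted when it is $C$. The symbol $|\cdot|$ denotes volume or $(m-1)$-dimensional Hausdorff measure, as appropriate. A function of one variable is identified with its composition with $r_C$, unless another center is named.

\subsection{The eigenvalue problem}
The spectrum of \eqref{problem} is discrete \cite{A}, and
\begin{equation}\label{rayleigh}
\sigma_1(\Omega\setminus\cl(\B_1))=\min\frac{\int_{\Omega\setminus\B_1}|\nabla v|^2}{\int_{\partial\Omega}v^2}
\end{equation}
over all $v\in H^1$ that vanish on $\partial\B_1$ and have nonzero trace on $\partial\Omega$. This eigenvalue is simple, and it is the only one with a positive eigenfunction. For a smooth family of smooth domains, $\sigma_1$ and the normalized positive eigenfunction, pulled back to a fixed domain, depend smoothly on the parameter. This follows from simplicity, the implicit function theorem and elliptic regularity (compare \cite{HLS}).

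\subsection{Two-point homogeneous spaces}\label{spaces}
These are the Euclidean spaces and the rank one symmetric spaces, compact (CROSS) or noncompact (nCROSS); see \cite[Chapter 3]{B} and \cite{H}. Let $k=1$ in constant curvature, and $k=2,4,8$ for the complex, quaternionic and octonionic spaces. Let $(s(r),c(r))$ be $(r,1)$ for $\R^m$, $(\sinh r,\cosh r)$ for nCROSS, and $(\sin r,\cos r)$ for CROSS. In polar coordinates about any point $X$, the metric is
\[
dr^2+s^2c^2g_1+s^2g_2,\qquad 0<r<\inj(M),
\]
where $g_1+g_2$ is an orthogonal splitting of the round metric of $\Sp^{m-1}$ into parts of ranks $k-1$ and $m-k$. The volume density and the mean curvature of $S_r(X)$ are
\[
\omega=s^{m-1}c^{k-1},\qquad h=\omega'/\omega .
\]
The principal curvatures are $(sc)'/(sc)$ and $s'/s$, with multiplicities $k-1$ and $m-k$.

Let $e_1,\dots,e_m$ be an orthonormal basis of $T_XM$, and put $\theta_i(\exp_Xr\theta)=\langle\theta,e_i\rangle$ for unit vectors $\theta$. From the form of the metric,
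\begin{equation}\label{theta}
\sum_i\theta_i^2=1,\qquad \sum_i|\nabla\theta_i|^2=\frac{k-1}{s^2c^2}+\frac{m-k}{s^2}=-h'.
\end{equation}
Let $K_i$ be the Killing field of the transvections along $\exp_X(te_i)$. Its tangential component is constant along any geodesic, so $\langle K_i,\nabla r_X\rangle=\theta_i$. Applying $K_i$ to a radial harmonic function shows that $\theta_i/\omega$ is harmonic, and this gives
\begin{equation}\label{thetaeig}
\Delta_{S_r(X)}\theta_i=h'(r)\,\theta_i.
\end{equation}

Spherical means commute with the Laplacian \cite[Chapter II, \S4]{H}. Thus for smooth $F$ and $r<\inj(M)$,
\begin{equation}\label{darboux}
\Delta_X\int_{S_r(X)}F=\int_{S_r(X)}\Delta F,\qquad
\Delta_X\int_{B_r(X)}F=\int_{S_r(X)}\partial_\eta F.
\end{equation}

We use the isoperimetric inequality in the following form: if $E$ is a bounded measurable set and $B$ is a geodesic ball of the same volume, then $|\partial E|\ge|\partial B|$. It is classical in $\R^m$, $\R H^m$ and $\Sp^m$ \cite{BZ}. In case (c) of Theorem \ref{main} it follows from the hypothesis, since $|\partial E|$ is at least the perimeter of $E$.

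\section{Main proofs}\label{proofs}
Throughout, $\B_2=B_{R_2}$.

\subsection{The first eigenfunction}
Put
\[
g(r)=\int_{R_2}^r\frac{\omega(R_2)}{\omega(t)}\,dt,\qquad \sigma_*=-\frac1{g(R_1)}>0 .
\]
Then $1+\sigma_*g$ is a positive solution of \eqref{problem} for $\Omega=\B_2$ and $\sigma=\sigma_*$. Hence $\sigma_*=\sigma_1(\B_2\setminus\cl(\B_1))$, as in \cite{S}. Note that $\sigma_*\to0$ as $R_1\to0$, and that
\begin{equation}\label{model}
\sigma_*^2\int_{R_1}^{R_2}(g')^2|S_r|\,dr=\sigma_*|S_{R_2}|.
\end{equation}
For a Lipschitz function $v$ vanishing on $\partial\B_1$, define
\[
D(v)=\sigma_*\int_{\partial\Omega}v^2-\int_{\Omega\setminus\B_1}|\nabla v|^2 .
\]
By \eqref{rayleigh}, $D(v)>0$ implies $\sigma_1(\Omega\setminus\cl(\B_1))<\sigma_*$. So it suffices to find such a $v$ whenever $\Omega\ne\B_2$.

\subsection{The key lemma and the proof for noncompact spaces}\label{noncompact}
Let
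\[
f(r)=\begin{cases}1+\sigma_*g(r)&\text{if }R_1\le r\le R_2,\\ 1+\sigma_*(r-R_2)&\text{if }r\ge R_2.\end{cases}
\]
This function is increasing, with $f(R_1)=0$ and $f(R_2)=1$.

\begin{lemma}\label{key}
Let $L\ge R_2$, and let $p$ and $A$ be bounded measurable functions on $(R_1,L)$ such that $0\le A(r)\le|S_r|$, $\int_{R_1}^LA\,dr=|\B_2\setminus\B_1|$, and
\begin{equation}\label{slice}
p(r)+|S_r|-A(r)\ge|S_{\max(r,R_2)}|.
\end{equation}
Then
\[
\int_{R_1}^L\big(\sigma_*(f^2)'p-(f')^2A\big)\,dr\ge0.
\]
Equality forces $A(r)=|S_r|$ for almost every $r<R_2$ and $A(r)=0$ for almost every $r>R_2$.
\end{lemma}

\begin{proof}
Let $p_0=|S_{R_2}|$ and $A_0=|S_r|$ for $r<R_2$, and $p_0=A_0=0$ for $r>R_2$. The integral vanishes for $(p_0,A_0)$ by \eqref{model}. Condition \eqref{slice} says that $p-p_0\ge A-A_0$. Since $(f^2)'\ge0$ and $\int(A-A_0)\,dr=0$, the integral for $(p,A)$ is at least
\[
\int_{R_1}^L(\Phi-\sigma_*^2)(A-A_0)\,dr,\qquad \Phi=\sigma_*(f^2)'-(f')^2=\sigma_*^2f^2-(f'-\sigma_*f)^2 .
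\]
For $r<R_2$ we have $\Phi\le\sigma_*^2f^2<\sigma_*^2$ and $A\le A_0$. For $r>R_2$ we have $\Phi=\sigma_*^2(2f-1)>\sigma_*^2$ and $A\ge A_0$. The last integrand is therefore nonnegative, and it is positive wherever $A\ne A_0$.
\end{proof}

We apply the lemma to
\[
p(r)=|\partial\Omega\cap\{r_C>r\}|,\qquad A(r)=|\Omega\cap S_r|.
\]
If $v$ is radial and $v(R_1)=0$, Fubini's theorem and polar coordinates give
\begin{equation}\label{layer}
D(v)=\int_{r>R_1}\big(\sigma_*(v^2)'p-(v')^2A\big)\,dr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, cases (a) and (c)]
Choose $L$ with $\cl(\Omega)\subset B_L$. The boundary of $\Omega\cup B_r$ is contained in
\[
(\partial\Omega\cap\{r_C>r\})\cup(S_r\setminus\Omega),
\]
which has measure $p(r)+|S_r|-A(r)$. The volume of $\Omega\cup B_r$ is at least $|B_{\max(r,R_2)}|$. Since $\omega$ is increasing, the isoperimetric inequality gives \eqref{slice}. By Lemma \ref{key} and \eqref{layer}, $D(f)\ge0$. If $D(f)=0$, then $\Omega$ and $\B_2$ differ by a null set. Each is the interior of its closure, so $\Omega=\B_2$.
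\end{proof}

The isoperimetric inequality is also necessary.

\begin{proposition}\label{necessary}
Fix a bounded Lipschitz domain $\Omega\ni C$. If \eqref{mainineq} holds for all small $R_1$, then $|\partial\Omega|\ge|\partial\B_2|$.
\end{proposition}

\begin{proof}
Let $u$ be the positive first eigenfunction with $\int_{\partial\Omega}u^2=1$, extended by zero to $\B_1$. Then $\int_\Omega|\nabla u|^2\le\sigma_*\to0$ as $R_1\to0$. By the Poincar\'e and trace inequalities, $u\to|\partial\Omega|^{-1/2}$ in $H^1(\Omega)$. Fix a small $\delta$ with $\cl(B_\delta)\subset\Omega$. The mean $\bar u$ of $u$ on $S_\delta$ has the same limit. By the Cauchy--Schwarz inequality,
\[
\sigma_*\ge\int_{B_\delta\setminus\B_1}|\nabla u|^2\ge\frac{|S_{R_2}|\,\bar u^2}{g(\delta)-g(R_1)}=\frac{\sigma_*|S_{R_2}|\,\bar u^2}{1+\sigma_*g(\delta)} .
\]
Divide by $\sigma_*$ and let $R_1\to0$.
\end{proof}

\subsection{The proof for the sphere}\label{sphere}
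On $\Sp^m$ the set $\Omega\cup B_r$ may have more than half of the total volume, and then the argument above does not give \eqref{slice}. We therefore pair the radii $r$ and $\pi-r$.

\begin{proof}[Proof of Theorem \ref{main}, case (b)]
The open sets $\Omega$ and $-\Omega$ are disjoint. Hence $R_2\le\pi/2$, and $\cl(\Omega)$ lies in $\{r_C<\pi-R_1\}$. For $R_1<r<\pi/2$ put
\[
\hat p(r)=p(r)+p(\pi-r),\qquad \hat A(r)=A(r)+A(\pi-r)=|S_r\cap(\Omega\cup(-\Omega))| .
\]
Then $0\le\hat A\le|S_r|$ and $\int_{R_1}^{\pi/2}\hat A\,dr=|\B_2\setminus\B_1|$. Consider the set
\[
E_r=(\Omega\setminus B_r)\cup(B_r\setminus(-\Omega)).
\]
It contains $\Omega$ and does not meet $-\Omega$. So the part of $\partial E_r$ on $S_r$ lies outside $\Omega\cup(-\Omega)$. The parts outside $\cl(B_r)$ and inside $B_r$ have measures $p(r)$ and $p(\pi-r)$, respectively. Thus
\[
|\partial E_r|\le\hat p(r)+|S_r|-\hat A(r).
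\]
Let $W=\{r\le r_C\le\pi-r\}$. Then $|E_r|=|B_r|+|\Omega\cap W|$, and $|\Omega\cap W|\le|W|/2$ because $W=-W$. Together with $E_r\supset\Omega$, this gives
\[
|B_{\max(r,R_2)}|\le|E_r|\le|\Sp^m|/2 .
\]
By the isoperimetric inequality, $(\hat p,\hat A)$ satisfies \eqref{slice} with $L=\pi/2$.

Define $v(r)=f(r)$ and $v(\pi-r)=2f(\pi/2)-f(r)$ for $R_1\le r\le\pi/2$. Then $v'(\pi-r)=f'(r)$, and \eqref{layer} becomes
\begin{align*}
D(v)={}&\int_{R_1}^{\pi/2}\big(\sigma_*(f^2)'\hat p-(f')^2\hat A\big)\,dr\\
&+4\sigma_*\int_{R_1}^{\pi/2}\big(f(\pi/2)-f(r)\big)f'(r)\,p(\pi-r)\,dr .
\end{align*}
The first integral is nonnegative by Lemma \ref{key}, and the second has a nonnegative integrand. Suppose that both vanish. Then $\partial\Omega$ has zero measure in the open hemisphere $\{r_C>\pi/2\}$. Being Lipschitz, it does not meet that hemisphere. Since $-C\notin\Omega$, neither does $\Omega$. Hence $\hat A=A$, and the equality case of Lemma \ref{key} gives $\Omega=\B_2$.
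\end{proof}

This also proves Theorem \ref{range}(a) for $\Sp^m$ and $\R P^m$. Indeed, an open ball of radius at most $\pi/2$ in $\Sp^m$ contains no antipodal pair, and a ball of radius less than $\pi/2$ in $\R P^m$ is isometric to a ball in $\Sp^m$.

\subsection{The proof for the other projective spaces}\label{projective}
Let $M=\mathbb KP^n$, $\Omega=\B_2'$, $d>0$, and assume $\tan^2R_2\le(m-1)/k$. Equivalently,
\begin{equation}\label{cond}
(m+k-1)\cos^2R_2\ge k .
\end{equation}
The function $x=\cos^2r_C$ is smooth on all of $M$. By section \ref{spaces} and continuity, its Hessian has eigenvalues $2-4x$ and $-2x$, with multiplicities $k$ and $m-k$. Hence, for every tangent vector $Z$,
\begin{equation}\label{hess}
\nabla^2x(Z,Z)\ge-2x|Z|^2,\qquad \Delta x=2k-2(m+k)x .
\end{equation}
The same holds for $y=\cos^2r_{C'}$. The first lemma takes the place of the isoperimetric inequality.

\begin{lemma}\label{lens}
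For almost every $r\in(0,R_2)$, we have $|\partial\B_2'\cap B_r|\le|S_r\setminus\B_2'|$.
\end{lemma}

\begin{proof}
By Sard's theorem we may assume that $S_r$ and $\partial\B_2'$ are transversal. Put $\alpha=\cos^2R_2-y$ and $\beta=x-\cos^2r$, so that
\[
U=B_r\setminus\cl(\B_2')=\{\alpha>0,\ \beta>0\}.
\]
On $U$ define
\[
\tau=\frac{\alpha}{\alpha+\beta},\qquad Y=(\alpha+\beta)\nabla\tau=-(1-\tau)\nabla y-\tau\nabla x .
\]
For $\varepsilon>0$ let $N=(|Y|^2+\varepsilon^2)^{1/2}$ and $Z=Y/N$. Write $Q=(1-\tau)\nabla^2y+\tau\nabla^2x$. We have $\dv Z=(\dv Y-\langle\nabla_ZY,Z\rangle)/N$, and $\nabla\tau$ is parallel to $Z$. Therefore
\begin{equation}\label{divZ}
\dv Z=\frac{Q(Z,Z)-\operatorname{tr}Q}{N}+\frac{\varepsilon^2\langle Y,\nabla y-\nabla x\rangle}{N^3(\alpha+\beta)} .
\end{equation}
The definition of $\tau$ gives
\[
F:=(1-\tau)y+\tau x=(1-\tau)\cos^2R_2+\tau\cos^2r\ge\cos^2R_2 .
\]
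By \eqref{hess}, $|Z|\le1$ and \eqref{cond},
\[
Q(Z,Z)-\operatorname{tr}Q\ge2(m+k-1)F-2k\ge0 .
\]
The last term of \eqref{divZ} tends to zero pointwise as $\varepsilon\to0$, and is bounded in absolute value by $2/(\alpha+\beta)$. By transversality, $\alpha+\beta$ is comparable to the distance from the edge $\{\alpha=\beta=0\}$, which has codimension two. So this bound is integrable on $U$.

Apply the divergence theorem on $U$ with a tube around the edge removed, and shrink the tube. It contributes nothing in the limit, since $|Z|\le1$. We obtain $\liminf_{\varepsilon\to0}\int_{\partial U}\langle Z,\eta\rangle\ge0$. On $\{\beta=0\}$ we have $Y=-\nabla x$, so $Z$ tends to the outward unit normal of $U$. On $\{\alpha=0\}$ we have $Y=-\nabla y$, so $Z$ tends to the inward one. The limit is thus $|S_r\setminus\B_2'|-|\partial\B_2'\cap B_r|$.
\end{proof}

For a radial function $G$, set
\[
J(G)=2\int_{\partial\B_2'}G+\int_{\B_2\setminus\B_2'}(G')^2-\int_{\B_2'\setminus\B_2}(G')^2 .
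\]
We shall continue $g$ beyond $R_2$ by the function
\[
\ell(r)=\frac{\cos^2R_2-\cos^2r}{\sin2R_2},
\]
which satisfies $\ell(R_2)=0$ and $\ell'(R_2)=1$.

\begin{lemma}\label{poly}
We have $J(\ell)>0$.
\end{lemma}

\begin{proof}
We regard
\[
J(\ell)=2\int_{S_{R_2}(C')}\ell+\int_{\B_2}(\ell')^2-\int_{B_{R_2}(C')}(\ell')^2
\]
as a function of $C'\in M$. Put $z=1-x=\sin^2r_C$. Then $(\ell')^2=4x(1-x)/\sin^22R_2$, and
\[
\Delta z=2m-2(m+k)z,\qquad \Delta(z^2)=4(m+2)z-4(m+k+2)z^2 .
\]
So the polynomials in $z$ of degree at most two are spanned by radial Laplace eigenfunctions $\varphi_j$ of degree $j=0,1,2$, normalized by $\varphi_j(C)=1$. The mean of $\varphi_j$ over $S_\rho(C')$ is $\varphi_j(\rho)\varphi_j(d)$, because averaging about $C'$ gives a smooth radial eigenfunction with value $\varphi_j(d)$ at $C'$. Thus $J(\ell)$ is a polynomial of degree at most two in $\delta=\sin^2d$, and it vanishes at $\delta=0$. It suffices to show that the affine function $J(\ell)/\delta$ is positive at $\delta=0$ and at $\delta=1$.

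At $\delta=0$, its value times $2m$ is the Laplacian of $J(\ell)$ at $C'=C$. By \eqref{darboux}, this Laplacian is
\[
|S_{R_2}|\,(2\ell''+2h\ell'-2\ell'\ell'')(R_2)=2|S_{R_2}|\,h(R_2).
\]
It is positive, since $h=(m-1)\cot r-(k-1)\tan r$.

At $\delta=1$, the function $x$ has a zero minimum at $C'$. Its Hessian there is $2\Pi$, where $\Pi$ is an orthogonal projection of rank $k$. For $j=1,2$, the mean of $x^j$ over $S_\rho(C')$ is a polynomial in $\sin^2\rho$ of degree at most $j$, and it is $O(\rho^{2j})$. It therefore equals $a_j\sin^{2j}\rho$, where $a_j$ is the mean of $|\Pi\theta|^{2j}$ over the unit sphere:
\[
a_1=\frac km,\qquad a_2=\frac{k(k+2)}{m(m+2)} .
\]
The mean of $\ell$ over $S_{R_2}(C')$ is then $(\cos^2R_2-\frac km\sin^2R_2)/\sin2R_2>0$. Also, as $x(1-x)=z-z^2$,
\begin{align*}
\int_{\B_2}x(1-x)-\int_{B_{R_2}(C')}x(1-x)&=\int_{\B_2}\big((1-a_1)z-(1-a_2)z^2\big)\\
&=\frac{m-k}{4m(m+2)}\int_{\B_2}\Delta(z^2).
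\end{align*}
This is positive by the divergence theorem. Hence $J(\ell)>0$ at $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(a) for $\mathbb KP^n$]
Let $G=g$ on $[R_1,R_2]$ and $G=\ell$ on $[R_2,\pi/2]$. By \eqref{model} and $|\partial\B_2'|=|S_{R_2}|$,
\[
D(1+\sigma_*G)=\sigma_*^2J(G)+\sigma_*^3\int_{\partial\B_2'}G^2 .
\]
By Fubini's theorem,
\[
J(G)-J(\ell)=\int_{R_1}^{R_2}(g'-\ell')\Big((g'+\ell')\,|S_r\setminus\B_2'|-2\,|\partial\B_2'\cap B_r|\Big)dr .
\]
The functions $g'/\ell'$ and $g'\ell'$ equal $1$ at $R_2$. They are positive multiples of $(\sin^mr\cos^kr)^{-1}$ and $(\sin^{m-2}r\cos^{k-2}r)^{-1}$, respectively, and both decrease as long as $\tan^2r\le m/k$. So on $(R_1,R_2)$ we have $g'\ge\ell'$ and $g'+\ell'\ge2\sqrt{g'\ell'}\ge2$. Lemmas \ref{lens} and \ref{poly} now give $J(G)\ge J(\ell)>0$. Thus $D(1+\sigma_*G)>0$.
\end{proof}

\subsection{Moving the outer ball}\label{moving}
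Let $M$ be any two-point homogeneous space. For $X\in B_{R_2-R_1}$, let $\Sigma(X)$ be the first eigenvalue of $B_{R_2}(X)\setminus\cl(\B_1)$. This is a smooth function, and $\Sigma(X)=\sigma(r_C(X))$.

Fix $C'$, and write $S=S_{R_2}(C')$, $H=h(R_2)$ and $\sigma=\Sigma(C')$. Let $\nabla_S$ and $\II$ be the gradient and the second fundamental form of $S$. Let $u$ be the positive eigenfunction with $\int_Su^2=1$, extended smoothly across $S$. For $X$ near $C'$, define
\[
D_X(v,w)=\sigma\int_{S_{R_2}(X)}vw-\int_{B_{R_2}(X)\setminus\B_1}\langle\nabla v,\nabla w\rangle .
\]
If $v$ vanishes on $\partial\B_1$, then \eqref{rayleigh} gives
\begin{equation}\label{touch}
D_X(v,v)\le(\sigma-\Sigma(X))\int_{S_{R_2}(X)}v^2,
\end{equation}
with equality for $X=C'$ and $v=u$.

Take $e_i$ and $\theta_i$ at $C'$, and let $\partial_i$ denote differentiation along $X=\exp_{C'}(te_i)$ at $t=0$. The sphere moves with normal velocity $\theta_i$. Since $\partial_\eta u=\sigma u$ on $S$, the terms containing $\partial_\eta\psi$ cancel in the first variation, and for every smooth $\psi$,
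\begin{equation}\label{first}
\partial_iD_X(u,\psi)=\int_S\theta_i\big(\sigma(\sigma+H)u\psi-\langle\nabla_Su,\nabla_S\psi\rangle\big).
\end{equation}
For $v=u$, the two sides of \eqref{touch} have the same derivative at $C'$. Hence
\begin{equation}\label{hadamard}
\partial_i\Sigma=\int_S\theta_i\big(|\nabla_Su|^2-\sigma(\sigma+H)u^2\big).
\end{equation}

\begin{proposition}\label{critical}
Suppose that the least principal curvature $\kappa$ of $S$ is positive. Suppose also that there is a smooth odd function $b$, positive on $(0,R_2]$, such that $q=b'/b$ satisfies
\begin{equation}\label{riccati}
q'+q^2+hq+h'\ge0\ \text{ on }(0,R_2],\qquad q(R_2)\le4\kappa .
\end{equation}
Then $\Delta\Sigma<0$ at every critical point of $\Sigma$.
\end{proposition}

\begin{proof}
Let $C'$ be a critical point, and put
\[
\mathcal E=\int_S|\nabla_Su|^2,\qquad T=\mathcal E-\sigma(\sigma+H).
\]
Let $\psi_1,\dots,\psi_m$ be smooth functions vanishing on $\partial\B_1$. In \eqref{touch} take $X=\exp_{C'}(te_i)$ and $v=u+t\psi_i$. Compare the second derivatives at $t=0$, using $\nabla\Sigma(C')=0$, and sum over $i$. At $C'$ we obtain
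\begin{equation}\label{second}
-\tfrac12\Delta\Sigma\ge\tfrac12\Delta_XD_X(u,u)+2\sum_i\partial_iD_X(u,\psi_i)+\sum_iD_{C'}(\psi_i,\psi_i).
\end{equation}

For the first term we use \eqref{darboux}. It applies because changing an integrand away from $S$ changes $D_X(u,u)$ only by a constant for $X$ near $C'$. On $S$ we have $\Delta(u^2)=2|\nabla u|^2=2\sigma^2u^2+2|\nabla_Su|^2$. We also have $\nabla^2u(\eta,\eta)=-H\sigma u-\Delta_Su$, and so
\[
\tfrac12\partial_\eta|\nabla u|^2=-\sigma u(H\sigma u+\Delta_Su)+\sigma|\nabla_Su|^2-\II(\nabla_Su,\nabla_Su).
\]
Integrating over $S$,
\begin{equation}\label{term1}
\tfrac12\Delta_XD_X(u,u)=\int_S\II(\nabla_Su,\nabla_Su)-\sigma T\ge\kappa\mathcal E-\sigma T .
\end{equation}

Normalize $b(R_2)=1$. Put $\chi_i=b(r_{C'})\theta_i$, which is smooth, and choose $\psi_i=-\lambda u\chi_i$ with $\lambda\in\R$. By \eqref{first} and $\sum_i\theta_i^2=1$,
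\begin{equation}\label{term2}
\sum_i\partial_iD_X(u,\psi_i)=\lambda T .
\end{equation}
Testing the equation for $u$ with $u\chi_i^2$ gives $D_{C'}(\psi_i,\psi_i)=-\lambda^2\int u^2|\nabla\chi_i|^2$. By \eqref{theta}, $\sum_i|\nabla\chi_i|^2=(b')^2-h'b^2\ge0$. When $u$ is extended by zero to $\B_1$, its square is subharmonic in $B_{R_2}(C')$. Its spherical means about $C'$ are therefore nondecreasing, that is, $\int_{S_\rho(C')}u^2\le\omega(\rho)/\omega(R_2)$. Moreover \eqref{riccati} gives $((b')^2-h'b^2)\,\omega\le(bb'\omega)'$. Hence
\begin{equation}\label{term3}
\sum_iD_{C'}(\psi_i,\psi_i)\ge-\frac{\lambda^2}{\omega(R_2)}\int_0^{R_2}(bb'\omega)'\,d\rho=-\lambda^2q(R_2)\ge-4\kappa\lambda^2 .
\end{equation}

Combining \eqref{second}--\eqref{term3},
\[
-\tfrac12\Delta\Sigma\ge\kappa\mathcal E+(2\lambda-\sigma)T-4\kappa\lambda^2 .
\]
If $T<0$, the right side is positive for $\lambda=0$. If $T\ge0$, take $\lambda=\sigma/2$. The right side is then $\kappa(\mathcal E-\sigma^2)\ge\kappa\sigma H>0$.
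\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
We first verify the hypotheses of Proposition \ref{critical}. If $M$ is noncompact, take $b=s$. Then $q(R_2)=\kappa>0$. The expression $q'+q^2+hq+h'$ vanishes in $\R^m$, and equals $m+(k-1)(1+\cosh^{-2}r)$ in an nCROSS.

If $M$ is compact, take $b=\sin r/\cos^\gamma r$. Then $q=\cot r+\gamma\tan r$, and
\[
q'+q^2+hq+h'=\gamma(m+2)-m-2(k-1)+(\gamma+1)(\gamma-k+1)\tan^2r .
\]
For $k=1$, let $\gamma=1$. The expression is $2+2\tan^2r$, and $q(R_2)\le4\cot R_2=4\kappa$ because $R_2\le\pi/3$. For $k\in\{2,4,8\}$, let $\gamma=3$. Now $\tan^2r\le1/3$, so the expression equals
\[
2(m-k)+8+4(4-k)\tan^2r\ge8-\tfrac{16}3>0 .
\]
Here $\kappa=\cot R_2-\tan R_2>0$, and $q(R_2)\le4\kappa$ because $\tan^2R_2\le3/7$.

The point $C$ is critical for $\Sigma$, so $m\sigma''(0)=\Delta\Sigma(C)<0$. Thus $\sigma'(d)<0$ for small $d>0$. Suppose that $\sigma'$ has a first positive zero $d_0$. Then $\sigma''(d_0)\ge0$. But the points at distance $d_0$ from $C$ are critical for $\Sigma$, and $\Delta\Sigma=\sigma''(d_0)$ there. This contradicts Proposition \ref{critical}.
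\end{proof}

Finally we find the sign of $\sigma''(0)$ for all radii.

\begin{proposition}\label{local}
For $0<R_1<R_2<\inj(M)$, the number $\sigma''(0)$ is a negative multiple of $\sigma_*+h(R_2)$.
\end{proposition}

\begin{proof}
Take $e_1$ and $\theta_1$ at $C$, and let $\phi_t$ be the transvections along $X_t=\exp_C(te_1)$. Let $u_t$ be the normalized positive eigenfunction for $B_{R_2}(X_t)\setminus\cl(\B_1)$. Put $v_t=u_t\circ\phi_t$ and $w=\partial_tv_t|_{t=0}$. By \eqref{hadamard},
\[
\sigma'(t)=\int_{S_{R_2}}\theta_1\big(|\nabla_Sv_t|^2-\sigma(t)(\sigma(t)+h(R_2))v_t^2\big).
\]
Since $v_0$ is radial and $\sigma'(0)=0$,
\[
\sigma''(0)=-2\sigma_*(\sigma_*+h(R_2))\,v_0(R_2)\int_{S_{R_2}}\theta_1w .
\]
It remains to show that the last integral is positive.

The function $w$ is harmonic in $\B_2\setminus\cl(\B_1)$, and $\partial_\eta w=\sigma_*w$ on $S_{R_2}$. Differentiating $v_t\circ\phi_{-t}=0$ on $S_{R_1}$ gives $w=K_1v_0=v_0'(R_1)\theta_1$ there. Let
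\[
\zeta(r)=\frac1{\omega(r)}\int_{R_1}^r\omega(t)\,dt .
\]
Then $\zeta'=1-h\zeta$, so $\zeta\theta_1$ is harmonic by \eqref{thetaeig}. It is an eigenfunction of the concentric annulus that changes sign. Hence its eigenvalue $\zeta'(R_2)/\zeta(R_2)$ exceeds $\sigma_*$. As $\zeta(R_1)=0$ and $\zeta'(R_1)=1$, Green's identity for $w$ and $\zeta\theta_1$ gives
\[
\big(\zeta'(R_2)-\sigma_*\zeta(R_2)\big)\int_{S_{R_2}}\theta_1w=v_0'(R_1)\int_{S_{R_1}}\theta_1^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(b)]
The hypothesis says that $h(R_2)<0$. Since $\sigma_*\to0$ as $R_1\to0$, Proposition \ref{local} gives $\sigma''(0)>0$ for small $R_1$, while $\sigma'(0)=0$.
\end{proof}

\end{document}
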